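# Lyapunov exponents in a slow environment: a three-term expansion, infinite volume, and convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the growth rate $\lambda(\tau)$ of the parabolic Anderson model whose potential is resampled every $\tau$ units of time. For spatial white noise on a circle of length $L\ge1$ or on the line ($L=\infty$), we prove, uniformly in $L$,
$$\lambda(\tau)=\frac23\sqrt{\frac{\tau}{\pi\kappa}}-\frac{\tau}{2L}-\frac{4-\pi}{18\pi\kappa}\,\tau^2+O\Big(\frac{\tau^{5/2}}L+\tau^{7/2}\Big).$$
This corrects and sharpens Rosati's leading-order result on the unit circle and extends it to infinite volume. We also prove that $\lambda$ is strictly increasing in $\tau$ and convex in $\tau^{-2}$, and we find its large-$\tau$ behaviour in finite and infinite volume. Bounded potentials are treated in every dimension under a second moment assumption.

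## 1. Introduction

Fix $\kappa>0$. Let $\xi_1,\xi_2,\dots$ be independent copies of a random potential $\xi$, and consider
$$\partial_tu=H_iu,\qquad H_i=\kappa\Delta+\xi_i,\qquad (i-1)\tau\le t<i\tau .$$
The initial datum is nonnegative, nonzero, integrable and compactly supported. We work in two settings.

**(W)** $\xi$ is spatial white noise on $\mathbb X_L=\mathbb R/L\mathbb Z$, with $1\le L\le\infty$ and $\mathbb X_\infty=\mathbb R$.

**(B)** $\xi$ is a centred, jointly measurable field on the unit torus $\mathbb T^d$, $d\geq 1$, with $\mathbb E\|\xi\|_\infty^2<\infty$ and
$$c_\xi:=\tfrac14\iint\mathbb E|\xi(x)-\xi(y)|^2\,dx\,dy>0 .$$

The Lyapunov exponent is the almost sure limit
$$\lambda(\tau)=\lim_{n\to\infty}\frac1{n\tau}\log\int u(n\tau,x)\,dx .$$
Section 2 shows that it exists, is finite and deterministic, and does not depend on the initial datum.

### Previous results

Rosati [13] studied this model on the unit circle. He treated white noise, and also bounded potentials that are Hölder continuous or piecewise constant and satisfy $\mathbb Ee^{\sigma\|\xi\|_\infty^2}<\infty$ for some $\sigma>0$. His main theorems state that:

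- $\lambda$ is continuous and positive;
- $\lambda(\tau)\to\mathbb E\max\operatorname{spec}H_1$ as $\tau\to\infty$;
- as $\tau\to0$, $\lambda(\tau)\sim c_\xi\tau$ for bounded potentials and $\lambda(\tau)\sim\sqrt{\pi\tau/\kappa}$ for white noise.

He raised the extension to infinite volume as a problem. I know of no later improvement for this model.

More is known for related models.

- For space-time white noise of strength $\beta$ on $\mathbb X_L$ and $\kappa=\frac12$, the exponent is exactly $-\beta^2/(2L)-\beta^4/24$. See [1] for the line and Brunet–Gu–Komorowski [2] for the circle. The paper [2] also gives small-$\beta$ expansions at fixed $L$ for spatially smooth noise that is white in time. Nakashima [12] obtained the leading $\beta^4$ term for lattice polymers on $\mathbb Z$.
- Liu–Lou–Peng–Zhou [10] proved monotonicity in the frequency for time-periodic operators on bounded domains. Li–Lou–Wang [9] obtained slow and fast limits for regular non-periodic coefficients.
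- Monmarché–Schreiber–Strickler [11] obtained first-order slow and fast corrections for switching between finite matrices. Theorem 4(a) below is an infinite-dimensional analogue of their slow-switching formula.

### New results

**Theorem 1.** In setting (W) there are $C,\tau_0>0$, depending only on $\kappa$, such that for all $L\in[1,\infty]$ and $\tau\le\tau_0$,
$$\Big|\lambda(\tau)-\frac23\sqrt{\frac{\tau}{\pi\kappa}}+\frac{\tau}{2L}+\frac{4-\pi}{18\pi\kappa}\,\tau^2\Big|\le C\Big(\frac{\tau^{5/2}}L+\tau^{7/2}\Big).$$

In particular, the constant $\sqrt{\pi/\kappa}$ in the arXiv version of [13] is incorrect. The computation there uses the heat multiplier $e^{-\kappa tk^2}$ in place of $e^{-4\pi^2\kappa tk^2}$, and omits factors $2$ and $2/3$ from two time integrals. Restoring these gives $\sqrt{\pi/\kappa}\cdot\frac1{2\pi}\cdot2\cdot\frac23$, which is our constant.

**Theorem 2.** In setting (B), $\lambda(\tau)/\tau\to c_\xi$ as $\tau\to0$.

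**Theorem 3.** In both settings, including $L=\infty$, the function $r\mapsto\lambda(r^{-1/2})$ is convex. Moreover, $\lambda$ is positive, locally Lipschitz and strictly increasing.

**Theorem 4.** Let $\tau\to\infty$.

(a) In setting (B), and in setting (W) with $L<\infty$, let $\zeta_i$ be the top eigenvalue of $H_i$ and $\psi_i>0$ its $L^2$-normalised eigenfunction. Then
$$\lambda(\tau)=\mathbb E\zeta_1+\frac{\mathbb E\log\langle\psi_1,\psi_2\rangle}{\tau}+o(1/\tau),\qquad -\infty<\mathbb E\log\langle\psi_1,\psi_2\rangle<0 .$$

(b) In setting (W) with $L=\infty$,
$$\lambda(\tau)\sim\Big(\frac{3\log\tau}{8\sqrt\kappa}\Big)^{2/3}.$$

The proof of Theorem 1 uses no spectral gap or invariant measure, which is why it works on the line. We test the solution against the exponential of an independent Gaussian process. Its covariance is chosen so that the first-order term of a Gaussian interpolation is the same for every profile of the solution.

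The interpolation formulas come from spin glass theory [14]. The test function is motivated by the invariance of Brownian motion for the KPZ equation, of which Gu and Quastel [7] gave a proof by Gaussian integration by parts.

## 2. Construction and existence of the exponent

In setting (B), Kingman's subadditive theorem applies to $\log\|e^{\tau H_n}\cdots e^{\tau H_1}\|_{L^1\to L^1}$. The kernel of the first factor is bounded above and away from zero. So this norm is comparable to $\int u(n\tau)$, with random constants independent of $n$, and $\lambda(\tau)$ exists. For $u(0)=1$ the convergence also holds in mean, since $|\log\int u(n\tau)|\le\tau\sum_{i\le n}\|\xi_i\|_\infty$.

In setting (W), rescale time by $\tau$ and space by $\sqrt{2\kappa\tau}$. The equation becomes $\partial_tu=\frac12u''+\beta\xi_iu$ on $\mathbb X_N$, with resampling at integer times, where
$$\varepsilon:=\beta^2=\frac{\tau^{3/2}}{\sqrt{2\kappa}},\qquad N=\frac L{\sqrt{2\kappa\tau}}. \tag{1}$$
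We use these units in Sections 2 and 3. Write $P_t=e^{t\Delta/2}$, and let $|z|$ be the distance from $z$ to $0$ in $\mathbb X_N$.

Let $\omega$ be a standard real Brownian motion from $0$, with law $\mathbf P$. Let $\ell$ be the occupation density on $\mathbb X_N$ of the path $(x+\omega_s)_{0\le s\le1}$. Put $\alpha=\|\ell\|_2^2$, which does not depend on $x$.

**Lemma 5.** For every $c$, $\sup_z\mathbf E[e^{c\alpha}\mid\omega_1=z]<\infty$, uniformly for $N$ bounded away from zero.

*Proof.* By Cauchy–Schwarz and time reversal of the bridge, it suffices to treat the time interval $[0,\frac12]$. For $r<t\le\frac12$, the conditional density of $\omega_t$ mod $N$, given the bridge up to time $r$, is at most $C(t-r)^{-1/2}$.

For an even probability density $\varrho$, set $A_s=\int_s^{1/2}\varrho(\omega_t-\omega_s)\,dt$. Successive conditioning bounds the $k$th moment of $A_s$ by $k!\,C^k/\Gamma(1+k/2)$. Thus every exponential moment of $A_s$ is bounded uniformly in $s,z,\varrho$. By Jensen's inequality the same holds for $2\int_0^{1/2}A_s\,ds$. Let $\varrho\to\delta_0$ and apply Fatou's lemma. ∎

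One time step acts on finite measures by the Feynman–Kac formula
$$K_ig(dy)=\int g(dx)\,\mathbf E\big[e^{\beta\xi_i(\ell)};\ x+\omega_1\in dy\big].$$
By Lemma 5, this is the limit in every $L^p(\mathbb P)$, against bounded test functions, of the same expression with mollified noise. On the line we take it as the definition of the solution. On a circle it agrees with the semigroup of the operator defined by quadratic forms in [6], because the mollified forms converge in norm. The same is true on a bounded interval with Dirichlet conditions.

Let $Z_n(g)$ be the total mass of $K_n\cdots K_1g$, and put $b_n=\mathbb E\log Z_n(\delta_0)$.

**Lemma 6.** The limit $f_N(\varepsilon)=\lim b_n/n=\sup b_n/n$ exists and is finite. For every compactly supported probability measure $g$, $n^{-1}\log Z_n(g)\to f_N(\varepsilon)$ almost surely. Thus $\tau\lambda(\tau)=f_N(\varepsilon)$.

*Proof.* Jensen's inequality gives $0\le b_n\le Cn$. Together with translation invariance, it also gives $\mathbb E\log Z_n(g)\ge b_n$ for every probability measure $g$. Hence $b_n$ is superadditive, which proves the first assertion.

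Let $Z^{(i)}$ be $Z=Z_n(g)$ with $\xi_i$ replaced by zero. The ratio $Z/Z^{(i)}$ is the average of $e^{\beta\xi_i(\ell_i)}$ under a path measure independent of $\xi_i$, where $\ell_i$ is the occupation density of the $i$th piece of the path. Under this measure that piece is a mixture of Brownian bridges. Lemma 5 and Jensen's inequality give
$$\mathbb E\log(Z/Z^{(i)})\ge0,\qquad \mathbb E\big[(Z/Z^{(i)})^{\pm1}\big]\le C. \tag{2}$$
These bounds remain valid if other potentials have already been replaced by zero.

By (2), the martingale differences of $\log Z$ with respect to $\xi_1,\dots,\xi_n$ are bounded in $L^4$. Burkholder's inequality gives $\mathbb E|\log Z-\mathbb E\log Z|^4\le Cn^2$. By Borel–Cantelli, $\log Z-\mathbb E\log Z=o(n)$ almost surely.

Finally, Lemma 5 and compact support give $\mathbb EK_1g\le CP_1g\le C_gP_2\delta_0$. Apply Jensen's inequality in $\xi_1$, and then the first inequality in (2) twice:
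$$b_n\le\mathbb E\log Z_n(g)\le\log C_g+\mathbb E\log Z_{n-1}(P_2\delta_0)\le\log C_g+b_{n+1}.\qquad∎$$

## 3. Proof of Theorem 1

Write $a_N=\mathbf E\alpha$ and $v_N=\operatorname{Var}\alpha$.

**Proposition 7.** Uniformly in $0<\varepsilon\le1$ and $1\le N\le\infty$,
$$f_N(\varepsilon)=\gamma+O\Big(\varepsilon^3+\frac{\varepsilon^2}N\Big),\qquad \gamma:=\frac\varepsilon2\Big(a_N-\frac1N\Big)+\varepsilon^2\Big(\frac{v_N}8-\frac1{24}\Big).$$

We prove this in Steps 1–5 and compute the constants in Step 6. In Steps 1–5, the constants $c,C$ are absolute. Put $w(z)=e^{-|z|}$.

### Step 1. The Gaussian test function

Define $q$ on $\mathbb R$ by its Fourier transform
$$\hat q(k)=\frac4{k^2}\tanh\frac{k^2}4 .$$
This is positive on $\mathbb R$, analytic for $|\operatorname{Im}k|<\sqrt\pi$, and $O(|k|^{-2})$ at infinity in the strip $|\operatorname{Im}k|\le1$. Shifting the contour gives $|q(z)|\le Ce^{-|z|}$. Also, $q$ is even and continuous, and $\int q=1$.

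Let $W$ be the continuous centred Gaussian process on $\mathbb X_N$ with $W(0)=0$ and $\mathbb E(W(x)-W(y))^2=V(x-y)$, where
$$V(z)=\frac2N\sum_{k\in\frac{2\pi}N\mathbb Z\setminus\{0\}}\hat q(k)\,\frac{1-\cos kz}{k^2}.$$
For $N=\infty$, replace $\frac1N\sum$ by $\frac1{2\pi}\int dk$. Then $V''=2(q_N-1/N)$, where $q_N$ is the periodisation of $q$.

Define $S(z)=1-2z/N$ for $0<z<N$, and $S(0)=0$. On the line, let $S=\operatorname{sgn}$. The function $V'-S$ is the periodisation of $2\int_0^zq-\operatorname{sgn}z$. Therefore
$$|V'-S|\le Cw,\qquad |V'|\le C,\qquad |V''|\le C(w+1/N). \tag{3}$$

For two independent paths whose starting points differ by $z$, let $R(z)=\mathbf E\langle\ell^1,\ell^2\rangle$. Its Fourier transform is
$$\hat R(k)=\Big(\int_0^1e^{-sk^2/2}ds\Big)^2=\frac{(1-e^{-k^2})\,\hat q(k)}{k^2}.$$
This gives the identity for which $q$ was chosen:
$$P_2V-V=2(R-1/N). \tag{4}$$

### Step 2. Interpolation

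Fix a probability measure $g$ on $\mathbb X_N$ with all exponential moments. A configuration is a pair $\sigma=(x,\omega)$, with reference law $g\otimes\mathbf P$. Write $\eta=\omega_1$, $y=x+\eta$ and $Y=1+\alpha+|\eta|$.

Let $\tilde W$ be a copy of $W$, with $\xi,W,\tilde W$ independent. For $0\le t\le1$ set
$$A_t(\sigma)=\beta\sqrt t\,\big(\xi(\ell)+W(y)\big)+\beta\sqrt{1-t}\,\tilde W(x),\qquad F(t)=\mathbb E\log\int e^{A_t}\,d(g\otimes\mathbf P).$$
For a finite measure $\mu$, define $\Phi(\mu)=\mathbb E_W\log\int e^{\beta W}d\mu$. Then
$$F(0)=\Phi(g),\qquad F(1)=\mathbb E\Phi(K_1g).$$

Given $A_t$, sample replicas $\sigma^1,\sigma^2,\dots$ independently from the probability measure proportional to $e^{A_t}d(g\otimes\mathbf P)$. Let $\nu_t$ denote expectation over the replicas and the Gaussian fields. Under $\nu_0$ the points $x^i$ are exchangeable, and the $\omega^i$ are independent Brownian motions, independent of these points.

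Define
$$U_{ij}=\|\ell^i-\ell^j\|_2^2+V(y^i-y^j)-V(x^i-x^j)-2(a_N-1/N).$$
By (4),
$$\nu_0(U_{ij}\mid x^1,x^2,\dots)=0\qquad(i\ne j). \tag{5}$$

The $t$-derivative of $\mathbb E(A_t(\sigma^i)-A_t(\sigma^j))^2$ is $\varepsilon(U_{ij}+2a_N-2/N)$. Gaussian integration by parts therefore gives
$$F'(t)=\frac\varepsilon2\Big(a_N-\frac1N\Big)+\frac\varepsilon4\,\nu_t(U_{12}), \tag{6}$$
and, for a function $\varphi$ of $r$ replicas,
$$\frac d{dt}\nu_t(\varphi)=-\frac\varepsilon2\,\nu_t\Big(\varphi\Big[\sum_{i<j\le r}U_{ij}-r\sum_{i\le r}U_{i,r+1}+\frac{r(r+1)}2U_{r+1,r+2}\Big]\Big). \tag{7}$$
Indeed, let $\dot C_{ij}$ be the $t$-derivative of the covariance of $A_t(\sigma^i)$ and $A_t(\sigma^j)$. The usual formulas [14, Chapter 1] are $F'=\frac12\nu_t(\dot C_{11}-\dot C_{12})$ and
$$\frac d{dt}\nu_t(\varphi)=\frac12\nu_t\Big(\varphi\Big[\sum_{i,j\le r}\dot C_{ij}-2r\sum_{i\le r}\dot C_{i,r+1}-r\dot C_{r+1,r+1}+r(r+1)\dot C_{r+1,r+2}\Big]\Big).$$
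Write the covariances in terms of variances and squared increments. The variances cancel, and in (7) so does the constant $2a_N-2/N$.

To justify these formulas here, note that $\operatorname{Var}A_t(\sigma)\le C(|x|+Y)$, which has all exponential moments under $g\otimes\mathbf P$. By Jensen's inequality, the partition function and its inverse have all moments. Finite-dimensional approximation of the Gaussian fields then proves (6) and (7) for every $\varphi$ having all moments under the reference law. The right-hand sides are continuous on $[0,1]$.

We next prove a moment bound that is uniform in $g$. By (3), $|U_{ij}|\le C(Y^i+Y^j)$. For $s>0$, the variables $Y$ and $e^{sY}$ are positively correlated under every probability measure. Hence (7) with $r=1$ gives
$$\partial_t\nu_t(e^{sY})\le C_1\nu_t(Ye^{sY}),$$
with $C_1$ absolute. So $t\mapsto\nu_t(e^{(1+C_1(1-t))Y})$ is nonincreasing, and Lemma 5 yields
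$$\sup_{0\le t\le1}\nu_t(e^Y)\le\mathbf Ee^{(1+C_1)Y}\le C .$$
Applying (7) twice and using Hölder's inequality, we obtain
$$|F'''(t)|\le C\varepsilon^3,\qquad \Big|\frac{d^2}{dt^2}\nu_t(\varphi)\Big|\le C\varepsilon^2\|\varphi\|_\infty \tag{8}$$
for bounded functions $\varphi$ of two replicas.

### Step 3. The derivatives at zero

By (5) and (6), $F'(0)=\frac\varepsilon2(a_N-1/N)$. Conditional independence and (5) give $\nu_0(U_{12}U_{34})=0$. Thus
$$F''(0)=-\frac{\varepsilon^2}8\,\nu_0\big(U_{12}^2-4U_{12}U_{13}\big).$$
Put $S_{ij}=S(x^i-x^j)$, and define
$$I(g)=\nu_0\big(w(x^1-x^2)\big),\qquad U^\circ_{ij}=(\alpha^i-a_N)+(\alpha^j-a_N)+S_{ij}(\eta^i-\eta^j).$$
With $z=x^1-x^2$ and $h=\eta^1-\eta^2$,
$$U_{12}-U_{12}^\circ=\frac2N-2\langle\ell^1,\ell^2\rangle+\big[V(z+h)-V(z)-S(z)h\big].$$
By (3), the bracket is at most $Cw(z)|h|+Ch^2(w(z)e^{|h|}+1/N)$ in absolute value. The inner product is at most $(\alpha^1+\alpha^2)/2$, and it vanishes unless $\sup|\omega^1|+\sup|\omega^2|\ge|z|$.

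Consequently, given the starting points, $U_{12}-U_{12}^\circ$ has $L^2$ norm at most $C(w(z)+1/N)$. The conditional $L^2$ norms of $U$ and $U^\circ$ are bounded, so we may replace $U$ by $U^\circ$ at a cost $O(I(g)+1/N)$. By reflection, $\operatorname{Cov}(\alpha,\eta)=0$. Therefore
$$\nu_0\big(U_{12}^2-4U_{12}U_{13}\big)=-2v_N+2\,\nu_0\big(S_{12}^2-2S_{12}S_{13}\big)+O(I(g)+1/N).$$

For any three distinct points of the circle or the line,
$$(S_{12}+S_{23}+S_{31})^2=1 .$$
Two of the three points coincide with $\nu_0$-probability at most $3I(g)$. Expanding the square, and using exchangeability and $S_{ij}=-S_{ji}$, gives
$$\nu_0\big(S_{12}^2-2S_{12}S_{13}\big)=\tfrac13+O(I(g)).$$
Taylor's formula and (8) now give, uniformly in $g$,
$$\mathbb E\Phi(K_1g)-\Phi(g)=\gamma+O\big(\varepsilon^3+\varepsilon^2/N+\varepsilon^2I(g)\big). \tag{9}$$

### Step 4. The overlap is small on average

Let $\mu_n=K_n\cdots K_1\delta_0$, and let $g_n$ be its normalisation to a probability measure. By Lemma 5, $\mathbb E\mu_n\le C^nP_n\delta_0$. In particular $g_n$ almost surely has all exponential moments. Put $m=\varepsilon+1/N$. We claim that
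$$\limsup_{n\to\infty}\frac1n\sum_{j<n}\mathbb EI(g_j)\le Cm. \tag{10}$$

Let $G$ be the Green function of $m^2-\partial_z^2$ on $\mathbb X_N$:
$$G(z)=\frac{\cosh(m(N/2-|z|))}{2m\sinh(mN/2)},\qquad\text{or}\qquad G(z)=\frac{e^{-m|z|}}{2m}\ \text{ if }N=\infty .$$
Since $mN\ge1$, we have $G\le C/m$. Also $|G'|\le\frac12$. The function $\chi=-G*w$ therefore satisfies
$$|\chi|\le C/m,\qquad|\chi'|\le C,\qquad\chi''=w+m^2\chi\ge w-Cm.$$
As $P_sw\ge cw$ for $s\le2$,
$$P_2\chi-\chi=\tfrac12\int_0^2P_s\chi''\,ds\ge cw-Cm. \tag{11}$$

Let $\Psi(g)=\nu_0(\chi(x^1-x^2))$ and $\varphi=\chi(y^1-y^2)$. Let $g'$ be the normalisation of $K_1g$. We expand $\nu_t(\varphi)$ using four facts.

- At $t=1$, the law of $y$ given the fields is proportional to $e^{\beta W}dg'$. Hence $\nu_1(\varphi)=\mathbb E\Psi(g')$.
- By (11), $\nu_0(\varphi)\ge\Psi(g)+cI(g)-Cm$.
- By (5), we may replace $\varphi$ by $\varphi-\chi(x^1-x^2)$ on the right of (7) at $t=0$. Since $|\chi'|\le C$, the derivative at $t=0$ is $O(\varepsilon)$.
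- By (8), the second derivative is $O(\varepsilon^2/m)=O(\varepsilon)$ on $[0,1]$.

Together these give
$$cI(g)\le\mathbb E\Psi(g')-\Psi(g)+Cm .$$
Apply this to $g=g_j$, take expectations, and sum over $j<n$. The sum telescopes and $|\Psi|\le C/m$, so (10) follows.

### Step 5. Proof of Proposition 7

Since $\Phi(s\mu)=\log s+\Phi(\mu)$ and $\Phi(\delta_0)=0$, summing (9) gives
$$b_n+\mathbb E\Phi(g_n)=n\gamma+O\Big(n\varepsilon^2m+\varepsilon^2\sum_{j<n}\mathbb EI(g_j)\Big).$$
In view of (10), it remains to show that $\mathbb E\Phi(g_n)=o(n)$.

Because $V(z)\le C|z|$, Gaussian maximal estimates on unit intervals give $C_\delta:=\mathbb E\sup_x(\beta W(x)-\delta|x|)<\infty$ for each $\delta\in(0,1)$. Jensen's inequality yields
$$0\le\mathbb E\Phi(g_n)\le C_\delta+\delta\,\mathbb E\log\int e^{|x|}dg_n\le C_\delta+\delta\Big(\log\mathbb E\int e^{|x|}d\mu_n-b_n\Big)\le C_\delta+C\delta n .$$
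Since $\delta$ is arbitrary, the proposition follows. ∎

### Step 6. The constants

The values of $\alpha$ on $\mathbb X_N$ and on $\mathbb R$ agree unless the range of $\omega$ has length at least $N$. Lemma 5 therefore gives
$$|a_N-a_\infty|+|v_N-v_\infty|\le Ce^{-cN^2}.$$

On the line, let $\ell_T$ and $\alpha_T=\|\ell_T\|_2^2$ refer to an independent exponential time $T$ of rate $\frac12$. The corresponding Green function is $e^{-|x|}$. Kac's moment formula [5] reads
$$\mathbf E\prod_{i=1}^k\ell_T(x_i)=\sum_{\pi\in S_k}e^{-|x_{\pi(1)}|}\prod_{i=2}^ke^{-|x_{\pi(i)}-x_{\pi(i-1)}|}.$$
For $k=2$ this gives $\mathbf E\alpha_T=4$.

For $\mathbf E\alpha_T^2$, use the points $x,x,y,y$. Each of the six words in these letters arises from four permutations. For each $j\in\{1,2,3\}$, two words have exactly $j$ changes of letter, and each of them has integral $2\cdot 2/j$. Thus
$$\mathbf E\alpha_T^2=8\big(4+2+\tfrac43\big)=\tfrac{176}3 .$$
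By scaling, $\alpha_T$ has the law of $T^{3/2}\alpha$. Since $\mathbf ET^{3/2}=\frac32\sqrt{2\pi}$ and $\mathbf ET^3=48$,
$$a_\infty=\frac8{3\sqrt{2\pi}},\qquad v_\infty=\frac{11}9-\frac{32}{9\pi},\qquad\frac{v_\infty}8-\frac1{24}=-\frac{4-\pi}{9\pi}.$$
Insert these values and (1) into Proposition 7, and divide by $\tau$. Replacing $a_N,v_N$ by $a_\infty,v_\infty$ costs at most $C\varepsilon N^{-4}/\tau\le C_\kappa\tau^{5/2}/L$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We return to the original units. Take $u(0)=1$, and set
$$\rho_t=\frac{u(t)}{\int u(t)},\qquad e_t=\frac{u(t)}{\|u(t)\|_2},\qquad M_i=\|\xi_i\|_\infty .$$
Write $\xi(t)=\xi_i$ on the $i$th time interval. All the $H_i$ have domain $H^2(\mathbb T^d)$, so the differentiations below are valid in $L^2$.

**An exact formula.** On the $i$th interval let $\chi_t=\int_0^{i\tau-t}e^{s\kappa\Delta}\xi_i\,ds$. Then $\partial_t\chi=-\kappa\Delta\chi-\xi_i$, and so
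$$\frac d{dt}\Big(\log\int u(t)+\langle\chi_t,\rho_t\rangle\Big)=\operatorname{Cov}_{\rho_t}(\chi_t,\xi_i).$$
Here $\operatorname{Cov}_\rho$ is the covariance under $\rho(x)dx$. The term $\langle\chi_t,\rho_t\rangle$ vanishes at the right endpoint of the interval. At the left endpoint it has mean zero, by independence. Hence
$$\lambda(\tau)=\lim_{n\to\infty}\frac1{n\tau}\int_0^{n\tau}\mathbb E\operatorname{Cov}_{\rho_t}(\chi_t,\xi(t))\,dt .$$

If $\rho_t$ is replaced by $1$, the right side becomes $\tau(c_\xi+o(1))$. This follows from strong continuity of the heat semigroup and dominated convergence, since $c_\xi=\frac12\mathbb E\operatorname{Cov}_1(\xi,\xi)$. For every $K>0$, the replacement changes the covariance by at most
$$3\tau M_i^2\|\rho_t-1\|_1\le3\tau K^2\|\rho_t-1\|_1+6\tau M_i^2\mathbf 1_{M_i>K}.$$
It therefore suffices to show that the time average of $\mathbb E\|\rho_t-1\|_1$ is $O(\sqrt\tau)$, uniformly in $n$.

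**An energy estimate.** On the $i$th interval, put
$$\mathcal E_t=\langle H_ie_t,e_t\rangle=\langle\xi_i,e_t^2\rangle-\kappa\|\nabla e_t\|_2^2 .$$
Then $\frac d{dt}\log\|u\|_2=\mathcal E_t$ and $\mathcal E_t'=2\|\partial_te_t\|_2^2$. Let $d_i$ be the supremum of $\|e_t-e_{(i-1)\tau}\|_2$ over this interval.

Sum the increments of $\mathcal E$ over the first $n$ intervals. The gradient terms telescope and $\nabla e_0=0$, so
$$\sum_{i\le n}d_i^2\le\tau\int_0^{n\tau}\|\partial_te_t\|_2^2\,dt\le\frac\tau2\sum_{i\le n}\langle\xi_i,e_{i\tau}^2-e_{(i-1)\tau}^2\rangle\le\tau\sum_{i\le n}M_id_i .$$
By Cauchy–Schwarz, $\sum M_id_i\le\tau\sum M_i^2$.

Jensen's inequality in the Feynman–Kac formula gives $\mathbb E\log\|u(n\tau)\|_2\ge0$. Also $\mathbb E\langle\xi_i,e^2_{(i-1)\tau}\rangle=0$. It follows that
$$\kappa\,\mathbb E\int_0^{n\tau}\|\nabla e_t\|_2^2\,dt\le\mathbb E\int_0^{n\tau}\langle\xi(t),e_t^2\rangle\,dt\le2\tau\,\mathbb E\sum_{i\le n}M_id_i\le2n\tau^2\,\mathbb EM_1^2 .$$
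Finally, with $\delta=\|e_t-\int e_t\|_2$, the Poincaré inequality gives
$$\|\rho_t-1\|_1\le\min\big(2,\delta/\sqrt{1-\delta^2}\big)\le4\delta\le C\|\nabla e_t\|_2 .$$
This proves the required bound. ∎

## 5. Proof of Theorem 3

Convexity holds at finite time, for each realisation of the potentials. The proof uses the time-symmetric fluid formulation of Schrödinger bridges; see [4].

**Proposition 8.** On a flat torus, let $H_i=\kappa\Delta+\xi_i$ with $\xi_1,\dots,\xi_n$ smooth. Let $f,h$ be smooth and positive, with $\|f\|_2=\|h\|_2=1$. Put $Z(\sigma)=\langle h,e^{\sigma H_n}\cdots e^{\sigma H_1}f\rangle$. Then $\sigma^{-1}\log Z(\sigma)$ is a convex, nonincreasing function of $r=\sigma^{-2}$.

*Proof.* Let $H(s)=H_i$ and $\xi(s)=\xi_i$ on $[i-1,i)$. Let $u_\sigma$ solve $\partial_su_\sigma=\sigma H(s)u_\sigma$ with $u_\sigma(0)=f$. Fix $\tau>0$, and let $v$ solve $-\partial_sv=\tau H(s)v$ with $v(n)=h$. Define
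$$\rho=\frac{u_\tau v}{Z(\tau)},\qquad b=\tau\kappa\nabla\log\frac v{u_\tau},\qquad\theta=\log u_\sigma-\tfrac12\log\rho .$$
Each $\rho_s$ is a probability density, and $\partial_s\rho=-\nabla\cdot(\rho b)$. Integration by parts gives
$$\frac d{ds}\int\rho\theta=\int\rho\big(b\cdot\nabla\theta+\sigma\kappa|\nabla\theta|^2\big)+\sigma\int\big(\xi(s)\rho-\kappa|\nabla\sqrt\rho|^2\big).$$
The first integral on the right is at least $-(4\kappa\sigma)^{-1}\int\rho|b|^2$. Equality holds for $\sigma=\tau$, because then $b=-2\tau\kappa\nabla\theta$.

Write $\operatorname{Ent}$ for relative entropy. At the two endpoints,
$$\int\rho_0\theta_0=-\tfrac12\operatorname{Ent}(\rho_0|f^2),\qquad \log Z(\sigma)\ge\int\rho_n\log\frac{hu_\sigma(n)}{\rho_n}=\int\rho_n\theta_n-\tfrac12\operatorname{Ent}(\rho_n|h^2).$$
The inequality is Jensen's, and it too is an equality for $\sigma=\tau$. Combining these facts,
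$$\sigma^{-1}\log Z(\sigma)\ge A-Br-E\sqrt r,$$
with equality at $\sigma=\tau$. Here
$$A=\iint\big(\xi\rho-\kappa|\nabla\sqrt\rho|^2\big),\quad B=\frac1{4\kappa}\iint\rho|b|^2,\quad E=\frac{\operatorname{Ent}(\rho_0|f^2)+\operatorname{Ent}(\rho_n|h^2)}2$$
do not depend on $\sigma$, and $B,E\ge0$. Thus $\sigma^{-1}\log Z(\sigma)$ is a supremum of convex nonincreasing functions of $r$. ∎

The conclusion consists of inequalities involving two or three values of $\sigma$, so it survives pointwise limits and limits in probability. By approximation, it holds for nonnegative unit vectors $f,h$, for bounded potentials, and for white noise on a circle.

It also holds on the line for bounded, compactly supported $f,h$. To see this, periodise the restriction of the noise to $[-L/2,L/2)$ and let $L\to\infty$. Only paths leaving that interval are affected, and their expected contribution tends to zero by Lemma 5 and Cauchy–Schwarz.

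Now divide by $n$ and let $n\to\infty$. In finite volume, take $f=h$ constant. On the line, take $f=\mathbf 1_{[0,1]}$ and $h=(2n^2)^{-1/2}\mathbf 1_{[-n^2,n^2]}$. The mass outside $[-n^2,n^2]$ has expectation at most $C^ne^{-cn^3}$, so it is almost surely negligible.

In each case the limit is $\lambda(\sigma)$. Hence $r\mapsto\lambda(r^{-1/2})$ is convex and nonincreasing, and in particular locally Lipschitz.

If such a function is constant on an interval, it is constant on the whole half-line to the right of that interval. Then $\lambda$ would be constant near $\tau=0$, contradicting Theorem 1 or 2. So $\lambda$ is strictly increasing. It is positive because $\lambda(0+)=0$. ∎

## 6. Proof of Theorem 4(a)

Let $k_t$ be the kernel of $e^{tH}$, where $H=\kappa\Delta+\xi$, and put $D=\|\log k_1\|_\infty$. We first show that $\mathbb ED<\infty$. In setting (B), the Feynman–Kac formula gives $D\le C+\|\xi\|_\infty$.

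In setting (W), let $M=\sup_{0\le x\le L}|\xi(\mathbf 1_{[0,x]})|$, which has all moments. Integration by parts gives $|\xi(\phi)|\le CM\|\phi\|_{W^{1,1}}$. This bound and the estimates below hold uniformly for mollified noise, and so pass to the limit.

Let $p_t$ be the kernel of $e^{t\kappa\Delta}$. Jensen's inequality for the bridge gives
$$\log k_1(x,y)\ge\log p_1(y-x)+\xi(m_{xy}),\qquad m_{xy}(z)=\int_0^1\frac{p_s(z-x)p_{1-s}(y-z)}{p_1(y-x)}\,ds .$$
Split the integral at $s=\frac12$ and use $\|p_s'\|_1\le Cs^{-1/2}$. This shows that $\|m_{xy}\|_{W^{1,1}}\le C$, so $\log k_1\ge-C(1+M)$.

For the upper bound, note that $|\xi(\phi^2)|\le\frac\kappa2\|\phi'\|_2^2+C(1+M^2)\|\phi\|_2^2$. Hence $\|\phi\|_\infty^2\le C\langle(K-H)\phi,\phi\rangle$ for some $K=C'(1+M^2)$. The spectral theorem gives
$$k_1\le\|e^{H/2}\|_{2\to\infty}^2\le C\sup_{s\le K}(K-s)e^s\le Ce^K .$$
Thus $\mathbb ED<\infty$ in both settings.

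The eigenvalue equation $e^\zeta\psi=\int k_1(\cdot,y)\psi(y)\,dy$ gives $|\zeta|\le D+C$ and $\operatorname{osc}\log\psi\le2D$. In particular, $e^{-2D_1-2D_2}\le\langle\psi_1,\psi_2\rangle\le1$.

As in [13], we use the ground state transform. The function
$$q_t(x,y)=\frac{e^{-t\zeta}k_t(x,y)}{\psi(x)\psi(y)}$$
is a symmetric Markov transition density with respect to the probability measure $\psi^2dy$. Put $\delta(t)=\|\log q_t\|_\infty$. Since $q_1$ has average one and $\operatorname{osc}\log q_1\le6D$, we have $\delta(1)\le6D$.

By Chapman–Kolmogorov, $\delta$ is nonincreasing. Since $q_1$ is bounded above and away from zero, Doeblin's theorem gives $\delta(t)\to0$. By dominated convergence, $\mathbb E\delta(t)\to0$.

The kernel of $e^{\tau H_i}$ lies between $e^{\tau\zeta_i-\delta_i(\tau)}\psi_i\otimes\psi_i$ and $e^{\tau\zeta_i+\delta_i(\tau)}\psi_i\otimes\psi_i$. Multiplying these bounds and applying the ergodic theorem gives
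$$\big|\tau\lambda(\tau)-\tau\mathbb E\zeta_1-\mathbb E\log\langle\psi_1,\psi_2\rangle\big|\le\mathbb E\delta(\tau)\to0 .$$

Finally, suppose that $\mathbb E\log\langle\psi_1,\psi_2\rangle=0$. Then $\psi_1=\psi_2$ almost surely, so $\psi$ is deterministic, and so is $\xi-\zeta=-\kappa\Delta\psi/\psi$. Thus $\xi$ minus its spatial mean is deterministic and centred, hence zero. Both settings exclude this. ∎

## 7. Proof of Theorem 4(b)

We use two published results about a single white noise $\xi$ on $\mathbb R$.

**Chen [3].** For standard Brownian motion $B$ and $\theta>0$, almost surely
$$\lim_{t\to\infty}\frac1{t(\log t)^{2/3}}\log\mathbf E_0\exp\Big(\theta\int_0^t\xi(B_s)\,ds\Big)=\frac12\Big(\frac32\Big)^{2/3}\theta^{4/3}.$$

**Fukushima–Nakao [6].** The number of Dirichlet eigenvalues of $-\partial_x^2+\xi$ on $[0,l]$ below $E$, divided by $l$, converges almost surely as $l\to\infty$ to
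$$\mathcal N(E)=\Big(\sqrt{2\pi}\int_0^\infty x^{-1/2}e^{-x^3/6-2Ex}dx\Big)^{-1}.$$

In this section $X$ is Brownian motion with generator $\kappa\Delta$, and $\ell$ is its occupation density on $[0,\tau]$.

**Lower bound.** Let $Z=\mathbf E_0e^{\xi(\ell)}$. Lemma 6 gives $\tau\lambda(\tau)\ge\mathbb E\log Z$. Chen's theorem with $t=2\kappa\tau$ and $\theta=1/(2\kappa)$ gives
$$\frac{\log Z}{\tau(\log\tau)^{2/3}}\to\Big(\frac3{8\sqrt\kappa}\Big)^{2/3}.$$
By Jensen's inequality, $\log Z-\xi(\mathbf E_0\ell)\ge0$. The subtracted variable is a centred Gaussian of variance $O(\tau^{3/2})$. Fatou's lemma now gives the lower bound.

**Eigenvalue moments.** Let $\zeta_\theta(J)$ be the top Dirichlet eigenvalue of $\kappa\Delta+\theta\xi$ on an interval $J$. Dirichlet eigenvalue counts are superadditive over disjoint intervals. The law of large numbers and scaling therefore give
$$\mathbb P(\zeta_\theta(J)>a)\le C|J|\,\mathcal N(-\kappa^{1/3}\theta^{-4/3}a).$$
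Laplace's method gives $\log\mathcal N(-a)\sim-\frac83a^{3/2}$ as $a\to\infty$. Integrating the tail, we obtain, uniformly in $|J|\ge1$,
$$\mathbb Ee^{s\zeta_\theta(J)}\le|J|\exp\Big((1+o(1))\frac{\theta^4s^3}{48\kappa}\Big),\qquad s\to\infty. \tag{12}$$

**Upper bound.** We combine fractional moments with coarse graining, as is customary for directed polymers [8]. Set
$$R=\tau\log\tau,\qquad s=(24\kappa\log\tau)^{1/3},\qquad p=s/\tau,$$
and take $\tau$ large enough that $p<1$. Let $I_k=[kR,(k+1)R)$, and define
$$Tf(x)=\mathbf E_x[e^{\xi(\ell)}f(X_\tau)],\qquad M(j,k)=\|\mathbf 1_{I_j}T\mathbf 1_{I_k}\|_{2\to2}.$$
Write $M_i$ for the same quantity built from $\xi_i$. Starting from $\mathbf 1_{I_0}$, the mass at time $n\tau$ is at most
$$R\sum_{k_1,\dots,k_n}\prod_{i=1}^nM_i(k_{i-1},k_i),\qquad k_0=0.$$
By independence and translation invariance, its $p$th moment is at most $R^p(\sum_k\mathbb EM(0,k)^p)^n$. Markov's inequality then gives
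$$s\lambda(\tau)\le\log\sum_k\mathbb EM(0,k)^p. \tag{13}$$

Let $J_m=(-mR,(m+1)R)$. Decompose $\mathbf 1_{I_0}T=\sum_{m\ge1}T^{(m)}$ according to the smallest $m$ for which the path stays in $J_m$. The operator $T^{(m)}$ involves at most $2m+1$ terminal blocks, and $\|T^{(1)}\|\le e^{\tau\zeta_1(J_1)}$.

For $m\ge2$ and $f\ge0$, Cauchy–Schwarz gives $(T^{(m)}f)^2\le(S_mf)(Q_mf)$. Here $S_m$ is the time-$\tau$ Dirichlet semigroup on $J_m$ with potential $2\xi$, and
$$Q_mf(x)=\mathbf E_x\Big[f(X_\tau);\ \sup_{t\le\tau}|X_t-x|\ge(m-1)R\Big].$$
The operator $Q_m$ is convolution with a measure of mass at most $2e^{-(m-1)^2R^2/(4\kappa\tau)}$. Therefore
$$\|T^{(m)}\|\le\sqrt2\,\exp\Big(\frac\tau2\zeta_2(J_m)-\frac{(m-1)^2R^2}{8\kappa\tau}\Big).$$
Using (12) and $s^3=24\kappa\log\tau$, we get
$$\sum_k\mathbb EM(0,k)^p\le\tau^{3/2+o(1)}+\tau^{2+o(1)}\sum_{m\ge2}(2m+1)^2e^{-s(m-1)^2(\log\tau)^2/(8\kappa)}=\tau^{3/2+o(1)}.$$
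By (13),
$$\lambda(\tau)\le\Big(\frac32+o(1)\Big)\frac{\log\tau}s=(1+o(1))\Big(\frac{3\log\tau}{8\sqrt\kappa}\Big)^{2/3}.\qquad∎$$

## References

1. G. Amir, I. Corwin, J. Quastel, *Probability distribution of the free energy of the continuum directed random polymer in 1+1 dimensions*, Comm. Pure Appl. Math. 64 (2011).
2. É. Brunet, Y. Gu, T. Komorowski, *High temperature behaviors of the directed polymer on a cylinder*, arXiv:2110.07368.
3. X. Chen, *Quenched asymptotics for Brownian motion in generalized Gaussian potential*, Ann. Probab. 42 (2014); arXiv:1402.6167.
4. Y. Chen, T. Georgiou, M. Pavon, *On the relation between optimal transport and Schrödinger bridges: a stochastic control viewpoint*, J. Optim. Theory Appl. 169 (2016).
5. P. Fitzsimmons, J. Pitman, *Kac's moment formula and the Feynman–Kac formula for additive functionals of a Markov process*, Stochastic Process. Appl. 79 (1999).
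6. M. Fukushima, S. Nakao, *On spectra of the Schrödinger operator with a white Gaussian noise potential*, Z. Wahrsch. Verw. Gebiete 37 (1977).
7. Y. Gu, J. Quastel, *Integration by parts and invariant measure for KPZ*, arXiv:2409.08465.
8. H. Lacoin, *New bounds for the free energy of directed polymers in dimension 1+1 and 1+2*, Comm. Math. Phys. 294 (2010).
9. Y. Li, Y. Lou, Z.-C. Wang, *Qualitative properties of the principal Floquet bundle and their applications*, arXiv:2609.26385.
10. S. Liu, Y. Lou, R. Peng, M. Zhou, *Monotonicity of the principal eigenvalue for a linear time-periodic parabolic operator*, Proc. Amer. Math. Soc. 147 (2019); arXiv:1903.11757.
11. P. Monmarché, S. Schreiber, É. Strickler, *Impacts of tempo and mode of environmental fluctuations on population growth*, arXiv:2408.11179.
12. M. Nakashima, *Free energy of directed polymers in random environment in 1+1-dimension at high temperature*, Electron. J. Probab. 24 (2019); arXiv:1611.04720.
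13. T. Rosati, *Lyapunov exponents in a slow environment*, arXiv:2109.14698.
14. M. Talagrand, *Mean Field Models for Spin Glasses, Volume I*, Springer, 2011.
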